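\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cost}{cost}

\title{Separation choosability and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separation choosability is the list size needed to colour a graph when adjacent lists have at most one colour in common. We prove that it is at least $\log_2 d-O(\log\log d)$ for every graph of minimum degree $d$, which is sharp up to the constant in the error term. Esperet, Kang and Thomass\'e had obtained $\Omega(\log d)$ for bipartite graphs. Our proof also shows that no graph of minimum degree $Ck^22^k$ is $k$-choosable, which sharpens a theorem of Saxton and Thomason and matches Erd\H{o}s's bound for Property~B. Finally, we disprove the conjecture that bipartite graphs of maximum degree $\Delta$ have separation choosability $O(\log\Delta)$.
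\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em $k$-list-assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of $k$ colours, and an {\em $L$-colouring} picks one colour from each list. The {\em choosability} $\ch(G)$ is the least $k$ for which every $k$-list-assignment admits a proper $L$-colouring. We study a variant due to Kratochv\'il, Tuza and Voigt~\cite{KTV98}, in the terminology of~\cite{EKT19}. The assignment $L$ has {\em maximum separation} if adjacent vertices share at most one colour. If all such $k$-list-assignments admit proper colourings, then $G$ is {\em separation $k$-choosable}, and the least such $k$ is the {\em separation choosability} $\ch_{\sep}(G)$. Thus $\ch_{\sep}(G)\le\ch(G)$.

We begin with what is known about the effect of minimum degree on these parameters. Let $m(k)$ be the least number of edges in a $k$-uniform hypergraph that is not $2$-colourable (that is, fails ``Property B''). Erd\H{o}s, Rubin and Taylor~\cite{ERT80} showed that $K_{d,d}$ is $k$-choosable if $2d<m(k)$ and is not if $d\ge m(k)$. The best known estimates are $m(k)=O(k^22^k)$, by Erd\H{o}s~\cite{Erd64}, and $m(k)=\Omega(2^k\sqrt{k/\log k})$, by Radhakrishnan and Srinivasan~\cite{RaSr00}. The latter gives
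\begin{align}\label{eqn:upper}
\ch_{\sep}(K_{d,d})\le\ch(K_{d,d})\le\log_2 d-(\tfrac12-o(1))\log_2\log_2 d.
\end{align}
Alon~\cite{Alo00} proved that $\ch(G)\ge(\frac12-o(1))\log_2d$ for all graphs of minimum degree $d$. Saxton and Thomason~\cite{SaTh15} used containers to reach the optimal $(1-o(1))\log_2d$.

Less is known under separation. A construction of F\"uredi, Kostochka and Kumbhat~\cite{FKK14} shows that $K_{d,d}$ is not separation $k$-choosable once $d\ge16k^42^k$. Esperet, Kang and Thomass\'e combined it with Alon's argument to prove the following.

\begin{theorem}[Esperet, Kang and Thomass\'e~\cite{EKT19}]\label{thm:EKT}
Bipartite graphs of minimum degree $d$ have separation choosability $\Omega(\log d)$.\qed
\end{theorem}
\noindent
Their proof gives $(\frac12-o(1))\log_2d$. It does not extend by passing to a bipartite subgraph, since the lists must also be separated along the discarded edges. They conjectured that $\ch_{\sep}$ nevertheless tends to infinity with $d$ for all graphs. Kwan, Letzter, Sudakov and Tran~\cite{KLST20} confirmed this by finding either a large clique or a bipartite {\em induced} subgraph of large minimum degree. That approach cannot by itself give more than order $\log\log d$, because in some triangle-free graphs every bipartite induced subgraph has minimum degree $O(\log d)$~\cite{EKT19}. We know of no other bound for general graphs.

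Our main result is that, up to a constant factor in the degree, the bound of~\cite{FKK14} for $K_{d,d}$ holds for every graph.

\begin{theorem}\label{thm:main}
There is a constant $C>0$ such that, for every $k\ge1$, no graph of minimum degree at least $Ck^42^k$ is separation $k$-choosable. Hence any graph $G$ of minimum degree $d\ge2$ satisfies
\[\ch_{\sep}(G)\ge\log_2d-4\log_2\log_2d-O(1).\]
\end{theorem}
\noindent
This removes bipartiteness from Theorem~\ref{thm:EKT} and makes its leading constant optimal. With~\eqref{eqn:upper}, it also determines the order of the second term.

\begin{corollary}\label{cor:sharp}
As $d\to\infty$, the least separation choosability of a graph of minimum degree $d$ is $\log_2d-\Theta(\log\log d)$.\qed
\end{corollary}

Without separation, the same proof refines the Saxton--Thomason bound.

\begin{theorem}\label{thm:ch}
There is a constant $C>0$ such that, for every $k\ge1$, no graph of minimum degree at least $Ck^22^k$ is $k$-choosable.
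\end{theorem}
\noindent
Replacing $Ck^2$ by $o(k^2)$ here, even for $K_{d,d}$ alone, would improve Erd\H{o}s's bound on $m(k)$ from 1964.

The step that lets us dispense with bipartiteness is short, and we state it separately. It is asymptotically sharp for complete graphs~\cite{KTV98,FKK13}.

\begin{theorem}\label{thm:chi}
If $G$ is separation $k$-choosable and $q\ge k$ is a prime power, then $\chi(G)\le q^2$. In particular, $\ch_{\sep}(G)\ge(1-o(1))\sqrt{\chi(G)}$ as $\chi(G)\to\infty$.
\end{theorem}

Lastly, we consider maximum degree. It was conjectured in~\cite{EKT19} that $\ch_{\sep}(G)=O(\log\Delta)$ for bipartite $G$ of maximum degree $\Delta$. This weakens the conjecture of Alon and Krivelevich~\cite{AlKr98} for $\ch(G)$, which Yu and Yu~\cite{YuYu26} recently disproved. Their lists are not separated, but we show that a bound of the same order as theirs survives separation.

\begin{theorem}\label{thm:counter}
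For all large enough $\Delta$, there is a bipartite graph $G$ of maximum degree at most $\Delta$ with $\ch_{\sep}(G)\ge(\log\Delta)^2/(200(\log\log\Delta)^3)$.
\end{theorem}

In Section~\ref{sec:sep} we prove Theorem~\ref{thm:chi} and reduce Theorems~\ref{thm:main} and~\ref{thm:ch} to a statement about random lists. That statement, which takes most of the work, is proved in Section~\ref{sec:random}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}. Logarithms are natural unless a base is shown, and all implicit constants are absolute.

\section{Separation choosability of general graphs}\label{sec:sep}

For a prime power $q$, the affine plane of order $q$ has $q^2$ points and $q^2+q$ lines of $q$ points each. Distinct lines share at most one point. The lines fall into $q+1$ parallel classes, each of which partitions the points. We use such a plane twice.

Note that separation $k$-choosability passes to induced subgraphs, since the other vertices can be given lists of fresh colours. In particular, Theorems~\ref{thm:main} and~\ref{thm:ch} remain true with average degree in place of minimum degree.

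\subsection{Proof of Theorem~\ref{thm:chi}}

Lists of the kind below were used for complete graphs in~\cite{KTV98,FKK13}. Molloy~\cite{Mol17} proved the analogous square root bound for the adaptable chromatic number.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Suppose $\chi(G)>q^2$. Deleting vertices one at a time, we reach an induced subgraph $G'$ with $\chi(G')=q^2+1$. Take a proper $(q^2+1)$-colouring of $G'$, and assign distinct lines of the affine plane of order $q$ to its colour classes. Let the list of each vertex be any $k$ points on the line of its class. These lists have maximum separation, so $G'$ can be properly coloured from them. But they contain at most $q^2$ colours in all, a contradiction. The last assertion follows because there is a prime between $k$ and $(1+o(1))k$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:ch}}

Given $k$, define the convex, non-increasing function
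\[\varphi(z)=\max\{0,\,1-z-1/k\}^k\qquad(0\le z\le1).\]
We call a random subset $L$ of $[\ell]$ {\em diffuse} if $\Pr(L\cap X=\emptyset)\ge\varphi(|X|/\ell)$ for every $X\subseteq[\ell]$.

\begin{lemma}\label{lem:diffuse}
Partition $[\ell]$ into blocks of equal size $b\ge k^2$. A uniformly random $k$-subset of a uniformly random block is diffuse.
\end{lemma}
\begin{proof}
Suppose $X$ has $zb$ elements in the chosen block, and draw the $k$ colours one at a time. Given that the earlier draws avoid $X$, the next does so with probability at least $(b-zb-k)/b\ge1-z-1/k$. So all draws avoid $X$ with probability at least $\varphi(z)$. Now average over the blocks and use convexity.
\end{proof}

\begin{theorem}\label{thm:random}
There are constants $C_0,k_0$ for which the following holds. Let $k\ge k_0$, $\ell\ge1$ and $d$ be integers with $C_0\ell2^k\le d\le3^k$. Suppose the vertices of a graph of minimum degree at least $d$ receive independent diffuse lists $L(v)\subseteq[\ell]$. Then with positive probability there is no proper $L$-colouring.
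\end{theorem}
\noindent
The lists need not be identically distributed. This lets us give each colour class of $G$ its own family of lists, in the manner of the nearly disjoint hypergraphs of~\cite{FKK14}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ch}]
Shrinking lists preserves both non-colourability and maximum separation. So, after enlarging $C$, we may assume that $k$ is large. For Theorem~\ref{thm:ch}, apply Theorem~\ref{thm:random} with $\ell=k^2$ and $d=\lceil C_0\ell2^k\rceil\le3^k$ to uniformly random $k$-subsets of $[\ell]$.

For Theorem~\ref{thm:main}, let $q$ be the power of $2$ with $k\le q<2k$. Put $\ell=q^4<16k^4$ and $d=\lceil C_0\ell2^k\rceil\le3^k$. Suppose that $G$ has minimum degree at least $d$ and is separation $k$-choosable. By Theorem~\ref{thm:chi}, it has a proper $q^2$-colouring. Identify $[\ell]$ with the affine plane of order $q^2$, and assign distinct parallel classes to the colour classes. Independently for each vertex, choose a uniformly random line from its parallel class, and let its list be a uniformly random $k$-subset of that line.

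Adjacent vertices choose distinct lines, so every outcome has maximum separation. The lists are diffuse by Lemma~\ref{lem:diffuse}. By Theorem~\ref{thm:random}, some outcome admits no proper colouring, a contradiction.

Finally, if $G$ has minimum degree $d\ge2$ and $k=\ch_{\sep}(G)$, then $d<Ck^42^k$. So either $k\ge\log_2d$, or $k>\log_2d-4\log_2\log_2d-\log_2C$.
\end{proof}

\subsection{Adaptable choosability}

In adaptable list colouring, each edge is labelled with one colour and only that colour is forbidden from appearing on both its ends. The resulting parameter $\ch_a$ satisfies $\ch_{\sep}\le\ch_a\le\ch$, and it was deduced in~\cite{EKT19} that $\ch_a(G)=\Omega(\log d)$ for minimum degree $d$. Theorem~\ref{thm:main} and~\eqref{eqn:upper} give the sharp form.

\begin{corollary}
As $d\to\infty$, the least adaptable choosability of a graph of minimum degree $d$ is $\log_2d-\Theta(\log\log d)$.\qed
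\end{corollary}

\section{Random lists}\label{sec:random}

In this section we prove Theorem~\ref{thm:random}. As in~\cite{SaTh15}, we enclose each colour class in a container. Random lists then force the containers to be either large or varied, and we measure their variety by entropy. The new point is a self-improvement. A sparse container of entropy $M$, suitably normalised, must be close to one side of a cut containing nearly all edges. Such a set can be approximated with entropy only $O(\log M)$, and the approximation can be turned back into a sparse container. So the least possible $M$ is bounded.

\subsection{Entropy}

We write $H$ for Shannon entropy and $h$ for the binary entropy function. Gibbs' inequality gives, for $p\in[0,1]$ and $\theta\in(0,1]$,
\begin{align}\label{eqn:h}
h(p)\le p\log(1/\theta)+\log(1+\theta)\le p\log(1/\theta)+\theta.
\end{align}
Besides subadditivity, we need Shearer's inequality~\cite{CGFS86}: if $R$ is a random subset of a finite set $J$, and every element of $J$ lies in at least $t$ of the sets $J_1,\dots,J_r$, then $tH(R)\le\sum_iH(R\cap J_i)$.

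The randomness of the lists is used only through the following lemma.

\begin{lemma}\label{lem:info}
Let $L(v)\subseteq[\ell]$, $v\in U$, be independent diffuse lists, and let $Z$ be a random variable with finitely many values. Suppose that for each $v\in U$ there is a set $X_v\subseteq[\ell]$, determined by $Z$, that always meets $L(v)$. Then $\sum_{v\in U}\varphi(\Exp|X_v|/\ell)\le H(Z)$.
\end{lemma}
\begin{proof}
Write $X_v(z)$ for the set $X_v$ when $Z=z$. If $Z=z$, then each $L(v)$ meets $X_v(z)$. By independence,
\[\Pr(Z=z)\le\prod_{v\in U}\bigl(1-\varphi(|X_v(z)|/\ell)\bigr)\le\exp\Bigl(-\sum_{v\in U}\varphi(|X_v(z)|/\ell)\Bigr).\]
Take logarithms, average over $z$, and use the convexity of $\varphi$.
\end{proof}

\subsection{Nearly biregular subgraphs}

\begin{lemma}\label{lem:regular}
Let $d\ge12$ be an integer. Any graph of minimum degree at least $d$ contains one of the following.
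\begin{enumerate}
\item[(i)] Disjoint non-empty vertex sets $A,B$ with $|B|\ge d|A|/6$, such that each vertex of $B$ has at least $d/2$ neighbours in $A$.
\item[(ii)] A non-empty bipartite subgraph with parts $A,B$, whose degrees lie in $[\Delta_A/8,256\Delta_A]$ on $A$ and in $[\Delta_B/8,256\Delta_B]$ on $B$. Here
\[\Delta_A=\lambda K^{3/4}\le d^2\quad\text{and}\quad\Delta_B=\lambda K^{-1/4}\]
for some reals $\lambda\ge d/16$ and $1\le K\le d^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to a minimal induced subgraph $G$ of minimum degree at least $d$, on $n$ vertices say. It is $d$-degenerate, so has at most $dn$ edges. Thus the set $A_0$ of vertices of degree more than $d^2$ has size at most $2n/d\le n/6$. Let $B_0$ consist of the vertices outside $A_0$ with at least $d/2$ neighbours in $A_0$. If $|B_0|\ge n/3$, then (i) holds. Otherwise, at least $n/2$ vertices have degree at least $d/2$ in $G-A_0$. So $G-A_0$ has at least $dn/8$ edges, and hence a cut with at least $dn/16$ edges.

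Choose disjoint non-empty vertex sets $A,B$ of $G-A_0$ to maximise
\[\lambda=\frac{e(A,B)}{|A|^{1/4}|B|^{3/4}},\]
where $e(A,B)$ counts the edges between $A$ and $B$. Then $\lambda\ge d/16$. By maximality, $|A|\le|B|$ and the bipartite graph between $A$ and $B$ has no isolated vertex. Put $e=e(A,B)$, $K=|B|/|A|$, $\Delta_A=e/|A|$ and $\Delta_B=e/|B|$. The stated identities hold, and $1\le K\le\Delta_A\le d^2$.

In this bipartite graph, at most $|A|/256$ vertices of $A$ have degree above $256\Delta_A$. By maximality they meet at most $256^{-1/4}e=e/4$ edges. Likewise, the vertices of $B$ of degree above $256\Delta_B$ meet at most $e/64$ edges. Delete all these vertices. Then repeatedly delete any vertex of $A$ of degree below $\Delta_A/8$ or any vertex of $B$ of degree below $\Delta_B/8$, which loses at most $e/4$ further edges. Some edges remain, and (ii) holds.
\end{proof}

\subsection{Containers}\label{sub:containers}

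Throughout this subsection, $k$ is sufficiently large, $4096\,\ell2^k\le d\le3^k$, and $G$ is a bipartite graph as in Lemma~\ref{lem:regular}(ii), with vertex set $V=A\cup B$ and $m$ edges. Its vertices have independent diffuse lists in $[\ell]$. We assume that every outcome $L$ admits a proper $L$-colouring, and we fix one for each outcome. Our aim is to show that $d=O(\ell2^k)$.

For $U\subseteq V$, write $\overline U=V\setminus U$, let $e(U)$ count the edges inside $U$, and let $\mu(U)=\sum_{v\in U}\deg(v)/m$. Then $\mu(A)=\mu(B)=1$ and
\begin{align}\label{eqn:mu}
\mu(U)=1+\frac{e(U)-e(\overline U)}m.
\end{align}
Put $u=m/(\Delta_A\Delta_B)$, so that $|A|\le8u\Delta_B$ and $|B|\le8u\Delta_A$.

Let $x\in[\ell]$ be a uniformly random colour, independent of $L$, and let $I$ be the stable set of vertices coloured $x$. By a {\em random set} we mean a subset $W$ of $V$ that is a function of $(L,x)$, and we define
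\[\cost(W)=H(W)/u.\]
A set determined by $W$ costs no more than $W$. A {\em container} is a random set that always contains $I$. A container $D$ is {\em $\eps$-sparse} if, in every outcome, each $v\in D$ has fewer than $\eps\deg(v)$ neighbours in $D$. For instance, $I$ itself is an $\eps$-sparse container for all $\eps>0$.

We first show that cheap containers cannot be small.

\begin{lemma}\label{lem:large}
Let $D$ be a container with $\cost(D)\le M$, where $M\ge1$. Then
\begin{align}\label{eqn:key}
\max\{0,\,2-\Exp\mu(D)-2/k\}^k\le4096\,M\ell2^k/d.
\end{align}
In particular,
\begin{align}\label{eqn:large}
\Exp\mu(D)\ge1-(2+2\log M)/k.
\end{align}
\end{lemma}
\begin{proof}
Let $D_y$ be the value of $D$ when $x=y$; it is a function of $L$. The tuple $Z=(D_y)_{y\in[\ell]}$ satisfies $H(Z)\le\ell H(D\mid x)\le\ell uM$. The set $X_v=\{y:v\in D_y\}$ contains the colour of $v$, so Lemma~\ref{lem:info} gives
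\[\sum_{v\in V}\varphi(\Pr(v\in D))\le\ell uM.\]
For $v\in A$ we have $\mu(\{v\})\le256/(u\Delta_B)$. By convexity, the terms with $v\in A$ therefore sum to at least $(u\Delta_B/256)\,\varphi(\Exp\mu(D\cap A))$. The same holds with $A$ and $B$ exchanged. Writing $R=256M\ell/\lambda$, we obtain
\[\varphi(\Exp\mu(D\cap A))\le RK^{1/4}\quad\text{and}\quad\varphi(\Exp\mu(D\cap B))\le RK^{-3/4}.\]
Taking $k$th roots and adding gives
\[2-\Exp\mu(D)-2/k\le R^{1/k}(t+t^{-3}),\qquad\text{where }t=K^{1/(4k)}.\]
As $1\le K\le9^k$, we have $t\in[1,\sqrt3]$. The convex function $t+t^{-3}$ is at most $2$ at both ends of this interval, and hence throughout. Now~\eqref{eqn:key} follows from $\lambda\ge d/16$. Its right side is at most $M$, and $1+z\ge e^{z/2}$ for $z\in[0,1]$, which gives~\eqref{eqn:large}.
\end{proof}

Next we use a version of the Kleitman--Winston procedure~\cite{KlWi82}. Fix an order on $V$. Given a random set $W$ and $\eps\in(0,1)$, repeat the following step while possible: take the first $v\in I$ with at least $\eps\deg(v)$ neighbours in the current set, and delete those neighbours. Call the result $W^\eps$. It contains $W\cap I$, because $I$ is stable. Moreover, every $v\in I$ has fewer than $\eps\deg(v)$ neighbours in $W^\eps$.

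\begin{lemma}\label{lem:prune}
$\cost(W^\eps)\le\cost(W)+O\bigl(1+k\Exp\mu(W\setminus W^\eps)/\eps\bigr)$.
\end{lemma}
\begin{proof}
Let $T$ be the set of vertices $v$ taken by the procedure. Then $W$ and $T$ determine $W^\eps$. Each step deletes a set of $\mu$-measure at least $\eps\Delta_A\Delta_B/(64m)=\eps/(64u)$, so $|T|\le64u\,\mu(W\setminus W^\eps)/\eps$. By subadditivity and~\eqref{eqn:h} with $\theta=1/\Delta_A$,
\[H(T)\le\sum_{v\in V}h(\Pr(v\in T))\le\Exp|T|\log\Delta_A+|V|/\Delta_A.\]
Finally, $\log\Delta_A\le k\log9$ and $|V|\le16u\Delta_A$.
\end{proof}

By Lemma~\ref{lem:large}, the procedure cannot remove much from a cheap container of measure near $1$. This in turn keeps its cost low.

\begin{lemma}\label{lem:sparse}
Let $D$ be a container with $\cost(D)\le M$ and $\Exp\mu(D)\le1+\eta/k$, where $M\ge2$ and $\eta\ge0$. For every $\eps\in(0,1)$ there is an $\eps$-sparse container $D'\subseteq D$ such that, with $\rho=k\Exp\mu(D\setminus D')$,
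\[\rho\le2\eta+O(\log(M/\eps))\quad\text{and}\quad\cost(D')\le M+O(1+\rho/\eps).\]
\end{lemma}
\begin{proof}
Let $D'$ consist of the vertices $v\in D^\eps$ with fewer than $\eps\deg(v)$ neighbours in $D^\eps$. This is an $\eps$-sparse container determined by $D^\eps$, and Lemma~\ref{lem:prune} gives the bound on its cost. In particular, $\cost(D')=O((1+\rho)M/\eps)$. Since $\Exp\mu(D')\le1+(\eta-\rho)/k$, applying~\eqref{eqn:large} to $D'$ yields
\[\rho\le\eta+2\log(1+\rho)+O(\log(M/\eps)).\]
The result follows, as $2\log(1+\rho)\le\rho/2+2$.
\end{proof}

We can now show that almost all edges cross between a cheap sparse container and its complement.

\begin{lemma}\label{lem:cut}
Let $D$ be a $\frac18$-sparse container with $\cost(D)\le M$, where $M\ge2$. Then $\Exp(e(D)+e(\overline D))/m=O(\log M/k)$.
\end{lemma}
\begin{proof}
Let $\eta=k\Exp e(D)/m$, so that $\Exp\mu(D)\le1+\eta/k$ by~\eqref{eqn:mu}. Put $\eps_j=2^{-j-3}$ and $D_0=D$. For each $j\ge1$, Lemma~\ref{lem:sparse} provides an $\eps_j$-sparse container $D_j\subseteq D$ with
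\[k\Exp\mu(D\setminus D_j)\le2\eta+O(j+\log M).\]
For large $j$ the set $D_j$ is stable. So for each edge inside $D$ there is a least $j\ge1$ such that the edge is not inside $D_j$. It then lies inside $D_{j-1}$ and has an end $v\in D\setminus D_j$. Given $j$ and $v$, there are at most $\eps_{j-1}\deg(v)$ such edges. Hence
\[e(D)/m\le\sum_{j\ge1}\eps_{j-1}\,\mu(D\setminus D_j).\]
As $\sum_{j\ge1}\eps_{j-1}=1/4$, taking expectations gives $\eta\le\eta/2+O(\log M)$. Thus $\eta=O(\log M)$. The bound on $\Exp e(\overline D)$ now follows from~\eqref{eqn:mu} and~\eqref{eqn:large}.
\end{proof}

It follows that a typical neighbourhood lies almost wholly inside or almost wholly outside $D$. We exploit this through Shearer's inequality, much as Kahn~\cite{Kah01} did to count stable sets.

\begin{lemma}\label{lem:approx}
For $D$ and $M$ as in Lemma~\ref{lem:cut}, there is a random set $W$ with $\cost(W)=O(\log M)$ and $\Exp\mu(W\triangle D)=O(\log M/k)$.
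\end{lemma}
\begin{proof}
Call an edge $vw$ {\em bad} if it lies inside $D$ or inside $\overline D$, and let $p_{vw}$ be the probability of this. By Lemma~\ref{lem:cut}, the average $p$ of the $p_{vw}$ over all edges is $O(\log M/k)$.

Let $s=8\log k$, and note that $\Delta_A\ge\Delta_B\ge\sqrt d/16\ge s$. Independently of $(L,x)$, form a set $S$ by taking each vertex of $A$ with probability $s/\Delta_B$ and each vertex of $B$ with probability $s/\Delta_A$, all independently. For each $v$ with a neighbour in $S$, choose one such neighbour $\pi(v)$ uniformly at random. Let $W$ be the set of those $v$ for which $\pi(v)$ is defined and lies outside $D$.

The probability that $\pi(v)$ is undefined is at most $e^{-s/8}=1/k$. Given that it is defined, $\pi(v)$ is uniform on $N(v)$. If moreover $v\pi(v)$ is not bad, then $v\notin W\triangle D$. So, averaged over $(S,\pi)$, the quantity $\Exp\mu(W\triangle D)$ is at most $2/k+2p$.

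For fixed $(S,\pi)$, the set $W$ is determined by $D\cap S$. Also, $D\cap S\cap N(v)$ is determined by whether $v\in D$ and by which edges from $v$ to $S$ are bad. Each vertex of $A$ has at least $\Delta_A/8$ neighbours, so Shearer's inequality gives
\[\frac{\Delta_A}8H(D\cap S\cap A)\le\sum_{v\in B}H(D\cap S\cap N(v))\le\sum_{v\in B}\Bigl(1+\sum_{w\in S\cap N(v)}h(p_{vw})\Bigr).\]
By~\eqref{eqn:h} with $\theta=1/k$, the average of the right side over $S$ is at most
\[|B|+\frac{sm}{\Delta_B}\Bigl(p\log k+\frac1k\Bigr)\le u\Delta_A\Bigl(8+sp\log k+\frac sk\Bigr)=O(u\Delta_A\log M).\]
So $H(D\cap S\cap A)$ is $O(u\log M)$ on average, and by the symmetric argument so is $H(D\cap S\cap B)$. By Markov's inequality, we can fix $(S,\pi)$ so that both $H(W)$ and $\Exp\mu(W\triangle D)$ are at most three times their averages.
\end{proof}

The set $W$ need not contain $I$. We repair this in two steps, in the spirit of Sapozhenko's approximations~\cite{Sap87}.

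\begin{lemma}\label{lem:improve}
If some $\frac18$-sparse container has cost at most $M$, where $M\ge2$, then some $\frac18$-sparse container has cost $O(\log M)$.
\end{lemma}
\begin{proof}
Let $D$ be the given container, take $W$ from Lemma~\ref{lem:approx}, and let $W'=W^{1/4}$ be the result of the procedure with $\eps=1/4$. Each step deletes at least $\deg(v)/4$ neighbours of some $v\in I\subseteq D$, and fewer than $\deg(v)/8$ of them lie in $D$. So at least half of the vertices deleted in that step lie in $W\setminus D$. All of them are in the same part of $G$, where degrees differ by a bounded factor. Hence $\mu(W\setminus W')=O(\mu(W\setminus D))$. It follows that $\Exp\mu(W\setminus W')=O(\log M/k)$, and then $\cost(W')=O(\log M)$ by Lemma~\ref{lem:prune}.

Let $F$ be the set of all $v\in V$ with fewer than $\deg(v)/4$ neighbours in $W'$. This is a container of cost $O(\log M)$. Each vertex of $F\setminus D$ sends at least three quarters of its edges to $\overline D\cup(D\setminus W')$, so
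\[\tfrac34\mu(F\setminus D)\le2e(\overline D)/m+\mu(D\setminus W)+\mu(W\setminus W').\]
Each term on the right has expectation $O(\log M/k)$. By~\eqref{eqn:mu} and Lemma~\ref{lem:cut}, we conclude that $\Exp\mu(F)\le1+O(\log M/k)$. Now apply Lemma~\ref{lem:sparse} to $F$ with $\eps=1/8$. Here $\rho=O(\log M)$, so the resulting container has cost $O(\log M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $k$ be sufficiently large and $4096\,\ell2^k\le d\le3^k$. Suppose that every outcome of the lists admits a proper colouring, and fix one for each. We show that $d=O(\ell2^k)$, which is a contradiction if $C_0$ is large enough. Apply Lemma~\ref{lem:regular}.

In case (i) we follow Alon~\cite{Alo00}. Note that $\varphi(1/2)\ge2^{-k}/16$ for $k\ge4$. For $v\in B$, let $Y_v$ be the set of colours used on $N(v)\cap A$. It meets the list of every vertex in $N(v)\cap A$, so Lemma~\ref{lem:info} with $Z=Y_v$ gives
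\[\tfrac d2\,\varphi(\Exp|Y_v|/\ell)\le\ell\log2.\]
If $\Exp|Y_v|\le\ell/2$ for some $v\in B$, then $d=O(\ell2^k)$. Otherwise, apply Lemma~\ref{lem:info} with $U=B$, with $Z$ the colouring of $A$, and with $X_v=[\ell]\setminus Y_v$. This gives $|B|\varphi(1/2)\le|A|\log\ell$, and so $d=O(2^k\log\ell)$.

In case (ii), restrict the lists and colourings to the subgraph. We are then in the setting of Subsection~\ref{sub:containers}. There are finitely many $\frac18$-sparse containers, and $I$ is one of them. Let $D$ be one of least cost, and put $M=\max\{2,\cost(D)\}$. Lemma~\ref{lem:improve} shows that $M=O(\log M)$, so $M=O(1)$. By Lemma~\ref{lem:cut} and~\eqref{eqn:mu}, we have $\Exp\mu(D)\le1+O(1/k)$. The left side of~\eqref{eqn:key} is therefore at least $(1-O(1/k))^k$, which is bounded below by a positive constant for large $k$. Hence $d=O(\ell2^k)$.
\end{proof}

\section{Bipartite graphs of given maximum degree}\label{sec:counter}

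In this section we prove Theorem~\ref{thm:counter}. We follow the strategy of Yu and Yu~\cite{YuYu26}, which is to choose a product measure by Brouwer's theorem and then use concentration. Azrieli and Shmaya~\cite{AzSh13} used the same combination to find approximate pure equilibria of Lipschitz games. What differs from~\cite{YuYu26} is the graph: our lists are the rows and transversals of a $k\times k$ array, so they are automatically separated.

We need McDiarmid's inequality~\cite{McD89}. If $f$ is a function of $k$ independent random variables that changes by at most $1$ when one of them changes, then for $a\ge0$ each of $\Pr(f\ge\Exp f+a)$ and $\Pr(f\le\Exp f-a)$ is at most $e^{-2a^2/k}$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $k=\lfloor(\log\Delta)^2/(200(\log\log\Delta)^3)\rfloor$, $r=\lfloor2\sqrt{k\log k}\rfloor+1$ and $\Omega=[k]^k$. Let $G$ have parts $[k]\times\Omega$ and $\Omega$, with $(i,s)$ adjacent to $t$ when $s$ and $t$ are at Hamming distance at most $r$. A Hamming ball of radius $r$ has at most $\binom krk^r\le k^{2r}$ elements, so all degrees are at most $k^{2r+1}$. This is at most $\Delta$, since for large $\Delta$
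\[(2r+1)\log k\le5\sqrt k\,(\log k)^{3/2}\le5\sqrt k\,(2\log\log\Delta)^{3/2}\le\log\Delta.\]

Assign the lists
\[L(i,s)=\{(i,j):j\in[k]\}\quad\text{and}\quad L(t)=\{(i,t_i):i\in[k]\}.\]
Lists from opposite parts share exactly one colour. Consider any $L$-colouring, and let $S_{ij}$ be the set of $s\in\Omega$ for which $(i,s)$ has colour $(i,j)$. For each $i$, the sets $S_{i1},\dots,S_{ik}$ partition $\Omega$.

A tuple $p=(p_1,\dots,p_k)$ of probability distributions on $[k]$ defines a product measure $\nu_p$ on $\Omega$. Setting $p'_i(j)=\nu_p(S_{ij})$ gives a continuous map $p\mapsto p'$ from a product of simplices to itself. By Brouwer's theorem it has a fixed point $p$. Draw $t$ from $\nu_p$, so that $\Pr(t_i=j)=\Pr(t\in S_{ij})$ for all $i,j$.

Let $E_{ij}$ be the event that $t_i=j$ and no element of $S_{ij}$ is within distance $r$ of $t$. If $S_{ij}$ is empty, then $\Pr(E_{ij})=0$. Otherwise, let $f$ be the distance from $t$ to $S_{ij}$. Then
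\[\Pr(E_{ij})\le\min\{\Pr(f=0),\Pr(f>r)\}\le e^{-r^2/(2k)}<k^{-2},\]
by McDiarmid's inequality, applied to the first probability if $\Exp f\ge r/2$ and to the second if not. So some $t$ avoids all $k^2$ events. For each $i$, this vertex $t$ has a neighbour coloured $(i,t_i)$, and thus the colouring is not proper. Hence $\ch_{\sep}(G)\ge k+1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have not determined the constant in the second term of Corollary~\ref{cor:sharp}. It lies asymptotically between $1/2$ and $4$, and a value below $2$ would improve the known upper bound on $m(k)$. The exponent $4$ enters only through the number of colours, which suggests looking for a more economical system of lists.

\begin{problem}
Is there a constant $C$ such that no graph of minimum degree at least $Ck^22^k$ is separation $k$-choosable?
\end{problem}

For maximum degree the gap is much wider. Theorem~\ref{thm:counter} is far from the general upper bound $\ch_{\sep}(G)=O(\sqrt\Delta)$ of~\cite{KTV98}, and the following remains of the conjecture in~\cite{EKT19}.

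\begin{problem}
Is $\ch_{\sep}(G)$ bounded by a polynomial in $\log\Delta$ for bipartite graphs $G$ of maximum degree $\Delta$?
\end{problem}

\end{document}
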